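\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Bigraded Local Duality without Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Herzog and Rahimi for
the local cohomology of bigraded modules. The spectral sequence is read
off from the dual of a \v Cech complex. The proof uses no free
resolution, no canonical module and no earlier duality theorem, and the
module need not be finitely generated.
\end{abstract}

\maketitle

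\section*{Introduction}

Let $K$ be a field and $R$ a standard bigraded $K$-algebra. Choose
$K$-bases $x=x_1,\dots,x_m$ of $R_{(1,0)}$ and $y=y_1,\dots,y_n$ of
$R_{(0,1)}$. They minimally generate the irrelevant ideals $P=(x)$ and
$Q=(y)$, and $R_+=P+Q$ is the graded maximal ideal. The Matlis dual
$N^\vee$ of a bigraded $R$-module $N$ is defined by
\[
(N^\vee)_{(a,b)}=\Hom_K(N_{(-a,-b)},K),\qquad (r\varphi)(u)=\varphi(ru).
\]

The purpose of this note is to give a simple proof of the following
result, which for finitely generated modules is the main theorem of
Herzog and Rahimi \cite{HR}.

\begin{MainTheorem}
Let $M$ be a finitely generated bigraded $R$-module or, more generally,
any bigraded $R$-module for which there is an integer $a_0$ with
\begin{equation}\label{bounded}
M_{(a,b)}=0\quad\text{for all $a<a_0$ and all $b$.}
\end{equation}
Then there is a convergent spectral sequence of bigraded $R$-modules
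\begin{equation}\label{ss}
E^2_{i,j}=H^{m-j}_P\bigl(H^i_{R_+}(M)^\vee\bigr)
\underset{j}{\Longrightarrow}H^{i+j-m}_Q(M)^\vee .
\end{equation}
\end{MainTheorem}

A finitely generated module satisfies \eqref{bounded}: take for $a_0$
the least first degree of a generator.

The theorem was used by Cutkosky and Herzog \cite{CH} to show that local
cohomology need not be tame, and it has been reproved several times.
Chardin, Cutkosky, Herzog and Srinivasan \cite[Theorem 1.5]{CCHS}
simplified the original argument and allowed more general gradings. They
work over a polynomial ring $S$, construct a pairing between
$H^m_P(\omega_S)$ and $H^n_Q(S)$, check that it is compatible with maps
of free modules, and apply it to a free resolution of $M$. This gives a
spectral sequence for the modules $\Ext_S(M,\omega_S)$, which graded
local duality converts into \eqref{ss}. Chardin and Divaani-Aazar
\cite{CD} and Chardin, Jouanolou and Rahimi \cite{CJR} obtain the result
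from wider duality theorems, again by way of complexes of free modules.
Cid-Ruiz, Polini and Ulrich \cite[Theorem 5.3]{CPU} give another short
proof for finitely generated modules over the polynomial ring.

Our proof needs neither the polynomial ring, nor the pairing, nor the
resolution, nor local duality. The modules $H^i_{R_+}(M)^\vee$ are the
homology of the dual \v Cech complex of $M$ on $x,y$, whose terms are
sums of duals of localizations of $M$. A summand in which some $x_k$ has
been inverted has no local cohomology with respect to $P$. The remaining
summands are $P$-torsion for reasons of degree, and they form the dual
\v Cech complex of $M$ on $y$. The theorem follows at once.

The device of discarding the summands on which some $x_k$ is invertible
is well known. It yields the isomorphism
$\mathbf R\Gamma_P\cong\mathbf R\Gamma_P\mathbf L\Lambda_P$ between
derived torsion and the derived torsion of the derived completion in
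Greenlees--May theory; see \cite{GM}, \cite{AJL}, \cite{PSY}, and
\cite[Section 2]{Y} for graded rings. We use no result of that theory.
Our contribution is the observation that this device and a degree count
suffice to prove \eqref{ss}.

Section 1 contains the whole proof. In Section 2 we show that the same
argument determines exactly which modules admit the spectral sequence,
and that it covers the gradings of \cite{CCHS} over a field.

\section{Proof of the duality theorem}

For a sequence $f=f_1,\dots,f_r$ of bihomogeneous elements of $R$ and a
bigraded $R$-module $N$, let $C^\bullet(f;N)$ be the \v Cech complex.
Its terms are
\[
C^p(f;N)=\bigoplus_{I\subseteq\{1,\dots,r\},\ |I|=p}N_{f_I},
\qquad f_I=\prod_{k\in I}f_k,\quad f_\emptyset=1,
\]
and its differential is the alternating sum of the localization maps.
The functors $C^p(f;-)$ and $(-)^\vee$ are exact. Apart from this we use
only two textbook facts.

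\begin{enumerate}
\item[(i)] For every $N$, the cohomology of $C^\bullet(f;N)$ is the local
cohomology $H^\bullet_{(f)}(N)$, and each element of it is killed by a
power of the ideal $(f)$ \cite[Section 5.1 and Chapter 13]{BS}.
\item[(ii)] A double complex with finitely many nonzero terms gives two
spectral sequences converging to the homology of its total complex.
Their $E^2$-terms are the iterated homology modules, taken in the two
possible orders \cite[Section 5.6]{W}.
\end{enumerate}

We call $N$ \emph{$P$-torsion} if each of its elements is killed by a
power of $P$. The first lemma is standard.

\begin{Lemma}\label{standard}
Let $N$ be a bigraded $R$-module.
\begin{enumerate}
\item[(a)] If $N$ is $P$-torsion, then $H^0_P(N)=N$ and $H^p_P(N)=0$ for
$p>0$.
\item[(b)] If some $x_k$ acts bijectively on $N$, then $H^p_P(N)=0$ for
all $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (a) we have $N_{x_I}=0$ for $I\neq\emptyset$. In case (b), $x_k$
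acts bijectively on $C^\bullet(x;N)$, hence on $H^p_P(N)$, while every
element of $H^p_P(N)$ is killed by a power of $x_k$.
\end{proof}

Given a bigraded $R$-module $M$, define chain complexes $D$ and $B$ by
\[
D_i=C^i(x,y;M)^\vee=\bigoplus_{|I|+|J|=i}(M_{x_Iy_J})^\vee,
\qquad
B_i=C^i(y;M)^\vee=\bigoplus_{|J|=i}(M_{y_J})^\vee .
\]
By (i) and the exactness of $(-)^\vee$,
\begin{equation}\label{homology}
H_i(D)=H^i_{R_+}(M)^\vee\qquad\text{and}\qquad H_i(B)=H^i_Q(M)^\vee .
\end{equation}
The summands with $I\neq\emptyset$ form a subcomplex of
$C^\bullet(x,y;M)$ with quotient $C^\bullet(y;M)$. Dually, $B$ is the
subcomplex of $D$ formed by the summands with $I=\emptyset$.

\begin{Lemma}\label{key}
If $M$ satisfies \eqref{bounded}, then $H^0_P(D_i)=B_i$ and
$H^p_P(D_i)=0$ for all $i$ and all $p>0$.
\end{Lemma}

\begin{proof}
We treat each summand $N=(M_{x_Iy_J})^\vee$ of $D_i$ separately.

If $I$ contains an index $k$, then $x_k$ acts bijectively on
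$M_{x_Iy_J}$, and hence on $N$. By Lemma \ref{standard}(b) this summand
contributes nothing.

If $I=\emptyset$, then $M_{y_J}$ still satisfies \eqref{bounded}, because
$y_J$ has degree $(0,|J|)$. Thus $N_{(a,b)}=0$ for $a>-a_0$. As each
$x_k$ raises the first degree by one, $N$ is $P$-torsion, and Lemma
\ref{standard}(a) applies.
\end{proof}

\begin{proof}[Proof of the theorem]
Consider the double complex of bigraded $R$-modules
\[
A_{i,j}=C^{m-j}(x;D_i),\qquad 0\le i\le m+n,\quad 0\le j\le m.
\]
The map $A_{i,j}\to A_{i-1,j}$ is induced by the differential of $D$, and
$A_{i,j}\to A_{i,j-1}$ is $(-1)^i$ times the \v Cech differential. Let
$T$ be the total complex.

Take homology first with respect to $j$. This gives $H^{m-j}_P(D_i)$. By
Lemma \ref{key} only the row $j=m$ survives, and this row is the complex
$B$. Hence, by (ii) and \eqref{homology},
\begin{equation}\label{total}
H_\ell(T)\cong H_{\ell-m}(B)=H^{\ell-m}_Q(M)^\vee\quad\text{for all $\ell$.}
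\end{equation}

Now take homology first with respect to $i$, that is, filter $T$ by $j$.
Since $C^{m-j}(x;-)$ is exact, \eqref{homology} gives
\[
E^1_{i,j}=C^{m-j}\bigl(x;H^i_{R_+}(M)^\vee\bigr),
\]
with the \v Cech differential up to sign. Therefore
$E^2_{i,j}=H^{m-j}_P(H^i_{R_+}(M)^\vee)$. By (ii) this spectral sequence
converges to $H_{i+j}(T)$, which is $H^{i+j-m}_Q(M)^\vee$ by
\eqref{total}.
\end{proof}

The construction is functorial in $M$, and the differentials are maps
$E^r_{i,j}\to E^r_{i+r-1,j-r}$, as in \cite{HR}.

\section{Some applications}

We first record the two forms in which the theorem is usually applied.
Both are due to Herzog and Rahimi.

\begin{Remark}
If $M$ is Cohen--Macaulay of dimension $s$, then only the column $i=s$
of \eqref{ss} can be nonzero, and so
\[
H^k_P\bigl(H^s_{R_+}(M)^\vee\bigr)\cong H^{s-k}_Q(M)^\vee
\quad\text{for all $k$.}
\]
If $M$ is finitely generated and $S\to R$ is the polynomial presentation
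on $x,y$, then graded local duality \cite[Chapter 14]{BS} states that
\[
H^i_{R_+}(M)^\vee\cong\Ext^{m+n-i}_S(M,S(-m,-n)).
\]
Substituting this in \eqref{ss} gives the version of the spectral
sequence with Ext modules.
\end{Remark}

The bigrading and the bound \eqref{bounded} entered only in the last
paragraph of the proof of Lemma \ref{key}. From now on let $R$ be a
$K$-algebra graded by any abelian group $G$, with $K$ in degree $0$, and
generated by homogeneous elements $x_1,\dots,x_m,y_1,\dots,y_n$. We keep
the notation $P=(x)$, $Q=(y)$, $R_+=P+Q$, and put
$(N^\vee)_\gamma=\Hom_K(N_{-\gamma},K)$ for $\gamma\in G$.

\begin{Proposition}\label{criterion}
For an arbitrary graded $R$-module $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] there is a convergent spectral sequence \eqref{ss} of graded
$R$-modules;
\item[(b)] $H^i_Q(M)^\vee$ is $P$-torsion for all $i$.
\end{enumerate}
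\end{Proposition}

\begin{proof}
Assume (a). Each $H^i_Q(M)^\vee$ has a finite filtration whose factors
are subquotients of $E^2$-terms. These terms are $P$-torsion, and
subquotients and extensions of $P$-torsion modules are $P$-torsion.

Assume (b). It suffices to prove \eqref{total}, since the rest of the
proof of the theorem applies to every $M$. Let $T'\subseteq T$ be the
total complex of $C^{m-j}(x;B_i)$. The module $D_i/B_i$ is the sum of the
$(M_{x_Iy_J})^\vee$ with $I\neq\emptyset$ and $|I|+|J|=i$, so
$C^\bullet(x;D_i/B_i)$ is exact by Lemma \ref{standard}(b). Hence $T/T'$
is exact and $H_\ell(T)\cong H_\ell(T')$. Filtering $T'$ by $j$ gives a
spectral sequence with $E^2$-terms $H^{m-j}_P(H^i_Q(M)^\vee)$. By Lemma
\ref{standard}(a) these are zero for $j\neq m$ and equal to
$H^i_Q(M)^\vee$ for $j=m$. This proves \eqref{total}.
\end{proof}

Condition (b) can fail. For $R=K[x_1]$, $Q=0$ and $M=K[x_1,x_1^{-1}]$,
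all $E^2$-terms vanish, although $H^0_Q(M)^\vee=M^\vee\neq0$.

Following \cite{CCHS}, call the grading \emph{sharp} if for each
$\gamma\in G$ only finitely many pairs
$(\alpha,\beta)\in\NN^m\times\NN^n$ satisfy
\[
\textstyle\sum_k\alpha_k\deg x_k=\gamma+\sum_l\beta_l\deg y_l .
\]
We recover the extension of the theorem to such gradings, which is due
to \cite{CCHS}.

\begin{Corollary}
If the grading is sharp and $M$ is a finitely generated graded
$R$-module, then there is a convergent spectral sequence \eqref{ss}.
\end{Corollary}

\begin{proof}
Say that a graded module $N$ has property $(*)$ if, for all $\gamma$ and
$k$, one has $N_{\gamma-t\deg x_k}=0$ for $t\gg0$. In that case $N^\vee$
is $P$-torsion. So by Proposition \ref{criterion} it is enough to show
that every $H^i_Q(M)$ has $(*)$, and for this we may assume that $R$ is
the polynomial ring on $x,y$. Note that $(*)$ is preserved by shifts,
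subquotients and extensions.

We have $H^i_Q(R)=0$ for $i\neq n$, and $H^n_Q(R)$ has a $K$-basis of
monomials $x^\alpha y^{-\beta}$ with $\alpha\in\NN^m$ and all
$\beta_l\geq1$. If such a monomial has degree $\gamma-t\deg x_k$ with
$t\geq 0$, then $\deg(x^\alpha x_k^t)=\gamma+\deg y^\beta$, and sharpness
bounds $t$. Thus $H^i_Q(F)$ has $(*)$ for every graded free module $F$ of
finite rank. Now write $M=F/M'$. The exact sequence
\[
H^i_Q(F)\to H^i_Q(M)\to H^{i+1}_Q(M')
\]
gives the claim for all finitely generated $M$ by descending induction on
$i$, since $H^i_Q(-)=0$ for $i>n$.
\end{proof}

\begin{thebibliography}{CCHS}

\bibitem[AJL]{AJL} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and
J.~Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

\bibitem[BS]{BS} M.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology: an
algebraic introduction with geometric applications}, second edition,
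Cambridge University Press, 2013.

\bibitem[CCHS]{CCHS} M.~Chardin, S.~D.~Cutkosky, J.~Herzog and
H.~Srinivasan, \emph{Duality and tameness}, Michigan Math. J. \textbf{57}
(2008); arXiv:0704.0102.

\bibitem[CD]{CD} M.~Chardin and K.~Divaani-Aazar, \emph{A duality theorem
for generalized local cohomology}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 2749--2754.

\bibitem[CJR]{CJR} M.~Chardin, J.-P.~Jouanolou and A.~Rahimi, \emph{The
eventual stability of depth, associated primes and cohomology of a graded
module}, arXiv:1203.4342.

\bibitem[CPU]{CPU} Y.~Cid-Ruiz, C.~Polini and B.~Ulrich, \emph{Generalized
Jouanolou duality, weakly Gorenstein rings, and applications to blowup
algebras}, arXiv:2205.03837.

\bibitem[CH]{CH} S.~D.~Cutkosky and J.~Herzog, \emph{Failure of tameness
for local cohomology}, arXiv:math/0606729.

\bibitem[GM]{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Derived functors
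of $I$-adic completion and local homology}, J. Algebra \textbf{149}
(1992), 438--453.

\bibitem[HR]{HR} J.~Herzog and A.~Rahimi, \emph{Local duality for bigraded
modules}, Illinois J. Math. \textbf{51} (2007), 137--150;
arXiv:math/0604587.

\bibitem[PSY]{PSY} M.~Porta, L.~Shaul and A.~Yekutieli, \emph{On the
homology of completion and torsion}, Algebr. Represent. Theory
\textbf{17} (2014), 31--67; erratum, \textbf{18} (2015), 1401--1405.

\bibitem[W]{W} C.~A.~Weibel, \emph{An introduction to homological
algebra}, Cambridge University Press, 1994.

\bibitem[Y]{Y} W.-K.~Yeung, \emph{Grothendieck duality and Greenlees--May
duality on graded rings}, arXiv:2001.08795.

\end{thebibliography}

\end{document}
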